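# Poisson statistics and a staircase rate for extreme events at an interior crisis of the Ikeda map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that the Ikeda map emits extreme events just beyond an interior crisis, with roughly exponential waiting times. We prove this in the limit of small reflectivity $B$, and we compute the event rate. The bursts converge to a Poisson process, and each of them crosses a threshold set any prescribed number $d\ge2$ of standard deviations below the mean. At distance $\varepsilon$ from the crisis, the rate is an explicit sum of square roots, with a new term switching on at each scale $\varepsilon\sim B^{2m}$. The formula holds down to any fixed power of $B$, for a set of reflectivities of density one. It departs from the one-dimensional square-root law by arbitrarily large factors, and it agrees with the Grebogi–Ott–Yorke homoclinic law up to absolute constants.

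> *After a crisis, a trajectory escapes through the tips of the folds of the former attractor. These tips are stacked in layers, which cross the old boundary one after another. We locate the layers in the Ikeda map, find the probability carried by each, and show that together they determine how often extreme events occur.*

## I. Introduction

Interior crises are a standard route to extreme events in dynamical models [1]. Ray, Rakshit, Ghosh and Dana [2] examined this route numerically in the Ikeda map at $B=0.9$. Beyond the crisis they found spikes more than five standard deviations below the mean, and they fitted an exponential law to the intervals between them. The rate in that law was a fitted number.

A scaling argument of Grebogi, Ott and Yorke [3], applied to intermittency with Romeiras [4], predicts a rate of order $\varepsilon^\gamma$. Consider a homoclinic crisis of a saddle with multipliers $\lambda_u$ and $b/\lambda_u$. The predicted exponent is
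$$\gamma=\frac12+\frac{\ln\lambda_u}{2\ln(1/b)} .\tag{1}$$
Kacperski and Hołyst [5] explained oscillations about such power laws with model attractors made of parabolas. Their picture is the closest precursor of our formula. These arguments assume the structure of the measure near the tangency.

Rigorous laws for rare transitions are known for piecewise expanding maps [6] and for unimodal maps with a prescribed hole [7]. Poisson laws are known for visits to small balls under a fixed Hénon map [8]. For the Ikeda map, chaos has been proved with computer assistance [9]. We know of no earlier proof of a burst rate for a smooth dissipative diffeomorphism that detects the second term in (1).

Here we give such a proof for the Ikeda map as $B\to0$. We borrow the one-dimensional limit from Ikeda, Daido and Akimoto [10], the cross form of orbit segments from Shilnikov [11], and binding and parameter exclusion from Benedicks and Carleson [12]. We also use a Lasota–Yorke inequality on a tower with smooth cutoffs, an idea of Baladi and Smania [13]. The value $B=0.9$ is not covered.

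## II. Model

The map is
$$z_{n+1}=A+Bz_n\exp\Big[ik-\frac{ip}{1+|z_n|^2}\Big],\qquad z_n=x_n+iy_n .$$
Its Jacobian is $b=B^2$. We fix any $A>0$ and write $z=A(1+B\zeta)$. The disc $|\zeta|\le2$ is forward invariant for $B\le1/2$. Put
$$r_n=|1+B\zeta_n|,\qquad \theta_n=\pi-\arg z_n-k+\frac{p}{1+|z_n|^2}.$$
Then $\zeta_{n+1}=-r_ne^{-i\theta_n}$ and $y_{n+1}=ABr_n\sin\theta_n$. Moreover
$$\theta_n=a-\arg(1+B\zeta_n)-\ell\,\frac{(1+A^2)(\operatorname{Re}\zeta_n+B|\zeta_n|^2/2)}{1+A^2|1+B\zeta_n|^2},\tag{2}$$
where $a=\pi-k+p/(1+A^2)$ and $\ell=2A^2pB/(1+A^2)^2$. At fixed $a,\ell$, these equations are analytic at $B=0$. There they reduce to $(\theta,r)\mapsto(a+\ell r\cos\theta,1)$.

**The limiting map.** Fix a small $q>0$ and put $L=q/\sin^2(q/2)$. The circle map $\hat f(\theta)=q-L+L\cos\theta$ preserves $[-q,q]$. In the variable $u=\theta/q$ it reads
$$f(u)=1-2\,\frac{\sin^2(qu/2)}{\sin^2(q/2)}=1-2u^2+O(q^2).$$
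Thus $0\mapsto1\mapsto-1\mapsto-1$. Put
$$\lambda=f'(-1)=4+O(q^2),\qquad\kappa=-f''(0)/2=2+O(q^2).$$
We call $q$ *admissible* if $\hat f(\pi)=q-2L$ lies in $[-q/2,q/2]$ modulo $2\pi$. Admissible values fill intervals that accumulate at $0$.

In the angle $\varphi=\arccos u$, the map $f$ becomes $\tilde f=|\pi-2\arccos[\sin(\tfrac q2\cos\varphi)/\sin\tfrac q2]|$. It has two full analytic branches, with $|\tilde f'|=2+O(q^2)>1.9$ and $\tilde f''=O(q^2)$. Its slope at the fixed endpoint is $\sqrt\lambda$.

By the standard theory of expanding maps [14], $f$ has a unique absolutely continuous invariant probability $\nu$, and $\nu$ is ergodic. Its density is continuous on $(-1,1)$ and satisfies
$$\rho_0(u)=\frac{1+O(q^2)}{\pi\,\omega(u)},\qquad\omega(u)=\sqrt{1-u^2}.$$

**Parameters.** We define $p_c$, $\varepsilon$ and $s$ by
$$p_c=\frac{L(1+A^2)^2}{2A^2B},\qquad\varepsilon=\frac{\lambda-2}{\lambda-1}\,\frac{p-p_c}{q(1+A^2)},\qquad\pi-k+\frac{p_c}{1+A^2}=q-L+qs .$$
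So $s$ fixes the detuning $k$, and $\varepsilon$ measures the control parameter $p$.

**Delay coordinates.** For $|\theta_{n-1}|,|\theta_n|\le10q$, the derivative $\partial\theta_n/\partial r_{n-1}$ is close to $L\cos\theta_{n-1}\neq0$. Hence $(u,v)=(\theta_n,\theta_{n-1})/q$ are coordinates for $z_n$. On the square $[-2,2]^2$ the map becomes $(u,v)\mapsto(\Phi(u,v),u)$, where $\Phi$ is analytic in all variables and parameters.

Let $J\,du\,dv$ be the area element in the $\zeta$ plane. The value of the Jacobian gives $-\partial_v\Phi\cdot J(\Phi,u)=bJ(u,v)$. Therefore
$$\Phi|_{B=0}=f(u)+s+\frac{\lambda-1}{\lambda-2}\,\varepsilon,\qquad\partial_v\Phi=-b\,g(u,v),\tag{3}$$
with $g$ analytic and positive. At $B=s=\varepsilon=0$ it equals
$$g_0(u,v)=\Big(1+\frac{q(u-1)}L\Big)\frac{\cos qu}{\cos^2qv}=1+O(q^2).$$

There is a saddle $Q=(u_Q,u_Q)$ near $(-1,-1)$, with unstable multiplier $\lambda_u$ close to $\lambda$. Its local stable manifold is a graph $u=S(v)$, constructed below. Let $u=S_+(v)$ be the solution near $1$ of $\Phi(u,v)=S(u)$. The *core* is
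$$\mathcal D=\{S(v)\le u\le S_+(v),\ |v|\le2\}.$$
An *exit time* is an $n$ with $z_n\in\mathcal D$ and $z_{n+1}\notin\mathcal D$. The stay outside $\mathcal D$ that follows is a *burst*.

## III. Results

Let $a_0=0$, and define $a_m<0$ by $f(a_m)=a_{m-1}$. For $m\ge1$ set
$$\pi_m=\frac{\rho_0(-a_m)}{(f^m)'(a_m)},\qquad E_m=\prod_{j=1}^{m-1}\frac{g_0(a_{j-1},a_j)}{f'(a_j)}\int_{a_m}^{-a_m}g_0(a_{m-1},\tau)\,d\tau .$$
The $E_m$ are positive and bounded. With $(\cdot)_+$ denoting the positive part, define
$$\boxed{\ R=\frac2{\sqrt\kappa}\sum_{m\ge1}\pi_m\sqrt{(\varepsilon-E_mB^{2m})_+}\ }\tag{4}$$
As $q\to0$ we have $a_m\to-\cos(\pi/2^{m+1})$, and so
$$\frac{2\pi_m}{\sqrt\kappa}\to\frac{\sqrt2}{\pi}\,2^{-m},\qquad E_m\to2^{2-m}\sin\frac{\pi}{2^m}\cos\frac{\pi}{2^{m+1}} .$$

Following [2], let $\mu$ and $\sigma$ be the mean and standard deviation of the local minima of $y_n$ in a run. An event is extreme if it lies below $T=\mu-d\sigma$.

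**Theorem.** *Let $d\ge2$, and let $q$ be admissible and small enough, depending only on $d$. There are an analytic function $s=s(B)$ with $s(0)=0$, and a set $\mathcal G$ of Lebesgue density one at $B=0$, with the following properties.*

*(i) For small $B$ and small $\varepsilon\le0$, the core contains a forward invariant region with nonempty interior. At $\varepsilon=0$, the saddle $Q$ has a quadratic homoclinic tangency.*

*Now let $B\to0$ in $\mathcal G$ and $\varepsilon\downarrow0$, with $\ln\varepsilon/\ln b$ bounded. Let $\zeta_0$ be random, with any fixed density on $|\zeta|\le2$.*

*(ii) Let $t_1<t_2<\cdots$ be the exit times. Then $Rt_1,\ R(t_2-t_1),\dots$ converge in law to independent exponential variables of mean one. The duration of each burst is $O(\ln(1/\varepsilon))$ in probability.*

*(iii) Take a run of length $\lfloor t/R\rfloor$, for any fixed $t>0$. With probability tending to one, every burst in the run contains a local minimum below $T$, while $y_n>T$ whenever $n\ge1$ and $z_n\in\mathcal D$.*

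Extreme events therefore come in short clusters, one for each burst, and the clusters form a Poisson process of rate $R$.

**Corollary.** *In the limit of the theorem, eventually $0.4\,\varepsilon^\gamma\le R\le\varepsilon^\gamma$, with $\gamma$ given by (1). If $b^{n+1}\ll\varepsilon\ll b^n$, then*
$$R/\sqrt\varepsilon\to(1+O(q^2))\,\frac{\sqrt2}\pi\,\lambda^{-n/2},$$
*with the $O(q^2)$ uniform in $n\ge0$.*

*Proof.* Invariance of $\rho_0$ makes the following sum telescope:
$$\sum_{m>n}\pi_m=\frac{\rho_0(a_n)}{(f^n)'(a_n)}=\frac{1+O(q^2)}\pi\,\lambda^{-n/2}.$$
The last step holds because the angles of the $a_j$ converge geometrically to the fixed endpoint and $\tilde f''=O(q^2)$. This gives the second claim.

For the first, pass to a subsequence along which $\ln\varepsilon/\ln b\to x$. Then $\varepsilon^\gamma/\sqrt\varepsilon\to\lambda^{-x/2}$. The limit points of $\sqrt{\kappa/\varepsilon}\,R/2$ lie between $\sum_{m>x}\pi_m$ and $\sum_{m\ge x}\pi_m$. So those of $R/\varepsilon^\gamma$ lie within $O(q^2)$ of $[\sqrt2/\pi,\,2\sqrt2/\pi]$, which is inside $(0.4,1)$. ∎

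The rest of this section proves the theorem. We write $\|\cdot\|_1$ for the $L^1$ norm, and $X\asymp Y$ when $X/Y$ lies between positive constants.

### A. The crisis and the layers

Take a backward orbit $\bar u_0,\bar u_{-1},\dots$ of $f$ that tends to $-1$ and avoids $0$ after $\bar u_0$. Given $u_0=u$ near $\bar u_0$, consider
$$u_{1-j}=\Phi(u_{-j},u_{-j-1}),\qquad j\ge1 .\tag{5}$$
At $B=s=\varepsilon=0$ the linearization is invertible on bounded sequences, since products of $1/f'(\bar u_{-j})$ decay geometrically. The implicit function theorem gives a *leaf* $v=u_{-1}(u)$, analytic in $u$ and in the parameters.

The same argument for forward orbits near $-1$ gives $S$. Differentiating $\Phi(S(v),v)=S(S(v))$ shows that $S'=O(b)$.

We can also prescribe $u_{-n-1}=\tau\in[-2,2]$ and solve only the first $n$ equations (5). This gives $u_{-1}=Y_n(u,\tau)$. Differentiate the equations in $\tau$ and eliminate the unknowns one at a time. By (3),
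$$\partial_\tau Y_n=b^nP_n ,\tag{6}$$
where $P_n$ is analytic. At $B=s=\varepsilon=0$ it equals $\prod_{j=1}^ng_0(u_{-j},u_{-j-1})/f'(u_{-j})$.

Let $V_\infty$ be the leaf over $[-3/2,1/2]$ whose whole past is negative. It is an increasing arc of the unstable manifold of $Q$. The function $f_\infty(u)=\Phi(u,V_\infty(u))$ satisfies $f_\infty\circ V_\infty=\mathrm{id}$.

A *word* $w$ prescribes the signs of $u_{-1},\dots,u_{-K}$, with all earlier signs negative; $K$ is chosen below. It defines a leaf $V_w$ near $u=0$. Its *level* $m$ is the position of its first plus sign, with $m=\infty$ if there is none.

The function $\Phi(u,v)-S(u)$ is concave in $u$ and vanishes on both sides of $\mathcal D$. So it is nonnegative on $\mathcal D$, and a point of $\mathcal D$ exits exactly when
$$H(u,v):=\Phi(u,v)-S_+(u)>0 .$$
Put $H_w(u)=H(u,V_w(u))$, and define $H_\infty$ likewise.

At $B=0$ we have $S_+=-u_Q$, and (3) gives $\max H_\infty=\frac{\lambda-2}{\lambda-1}s+\varepsilon$ to first order. We define $s(B)$ by requiring $\max H_\infty=0$ at $\varepsilon=0$. This is the quadratic tangency. From now on $s=s(B)$, so that $\max H_\infty=\varepsilon(1+o(1))$.

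The pasts of $V_w$ and $V_\infty$ first differ at step $m$, where their values are close to $-a_m$ and $a_m$. Integrating (6) with $n=m-1$ and using (3), we obtain
$$\max H_w=\varepsilon(1+o(1))-E_mb^m(1+o(1)).\tag{7}$$
The last term is absent if $m=\infty$.

*Proof of (i).* Let $\mathcal T$ consist of the points of $\mathcal D$ with $u>1/2$ or $v\ge V_\infty(u)$. Suppose $\varepsilon\le0$. Since $H$ decreases in $v$, we have $H\le0$ on $\mathcal T$. So the image $(u',u)$ of a point $(u,v)\in\mathcal T$ lies in $\mathcal D$.

Suppose that $u'\le1/2$ and $u<V_\infty(u')$. The function $f_\infty$ is increasing in this range, so
$$u'\le f_\infty(u)<f_\infty(V_\infty(u'))=u',$$
a contradiction. Hence $\mathcal T$ is forward invariant. ∎

### B. Passage through the fold

Fix an integer $M\ge2$ with $\varepsilon\ge b^M$, and put
$$K=3M+3,\qquad\delta_*=\varepsilon^{0.51},\qquad\beta=B^{0.01}.$$
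Note that $b^{K-2}\ll\delta_*^2$, and that $R\asymp\sqrt\varepsilon$ by the terms $m>M$ in (4).

Let $\delta_0$ be a small constant. We require that the first $K$ preimages under $f$ of $[-2\delta_0,2\delta_0]$ stay away from $0$. We also require that points with $|u|\le\delta_0$ spend the next $2K$ steps near $\pm1$. Constants may depend on $A,q,M$. In Secs. III B and III C they do not depend on $\delta_0$.

A *regular curve* is a graph $v=V(u)$ over an interval, lying in the square, with $\|V\|_{C^3}\le B^{-1/3}$. By (3), the map along it satisfies
$$f_V(u):=\Phi(u,V(u))=f(u)+O(B+\varepsilon)\quad\text{in }C^3 .$$
Its image is the graph of $f_V^{-1}$. If $|u|$ is bounded away from $0$ on the curve, the image is bounded in $C^3$. If $|u|\ge\beta/2$ and $\varepsilon\le B$, the image has $C^3$ norm $O(\beta^{-5})$. In both cases it is regular. In both cases there is also no exit, since $H=f(u)-1+O(B+\varepsilon)$.

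For a curve $V$ over part of $[-\delta_0,\delta_0]$, put $X_V(u)=u_K-u_Q$. Write $X_w$ when $V=V_w$. At $B=\varepsilon=0$ we have $X_w=f^K+1$. So $X_w$ is strictly convex, with a minimum $\xi_w$ at a point $c_w=o(1)$, and
$$X_w''(c_w)=2\kappa\lambda^{K-1}+o(1).$$
The number $\xi_w$ is analytic in $(B,\varepsilon)$.

Regard $u_K$ as a function of $(u_1,u_0)$. Its derivative in $u_1$ is close to $-\lambda^{K-1}$. When $H=0$, the orbit lies on $u=S(v)$ from the second step on, so $u_K-u_Q=O(b^{K-1})$. Hence
$$u_K-u_Q=-GH+O(b^{K-1}),\tag{8}$$
where $G\asymp1$, and $G\to\lambda^{K-1}$ as $u_0,B,\varepsilon\to0$. It follows that
$$\xi_w=-\lambda^{K-1}(1+o(1))\max H_w+O(b^{K-1}).\tag{9}$$
By (7), the half-width of the escape window on the leaf $V_w$ is
$$h_w:=\sqrt{\frac{2(-\xi_w)_+}{X_w''(c_w)}}=\sqrt{\frac{(\varepsilon-E_mb^m)_+}\kappa}+o(\sqrt\varepsilon).\tag{10}$$

**Lemma 1.** *Let $V$ be a curve over a subinterval of $[-\delta_0,\delta_0]$. Suppose that it is the $K$-th image, within the square, of a regular curve. Let $w$ record the signs of its past.*

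*(a) $X_V-X_w=O(b^K)$ in $C^3$.*

*(b) On either side of $c_w$, the part with $|u-c_w|\ge\delta_*$ has a regular $K$-th image. This image is within $O(b^{K-2})$ of $V_\infty$ in $C^0$, and within $o(1)$ in $C^3$.*

*(c) If $|u-c_w|\ge h_w+\delta_*$, then $X_V(u)\ge c\delta_*^2$ and the point does not exit.*

*Proof.* (a) The last $K$ steps stayed away from $0$. So $\tau=u_{-K-1}$, as a function of $u$, has $C^3$ norm $O(B^{-1/3})$. Since $V(u)=Y_K(u,\tau(u))$, Eq. (6) gives $V-V_w=O(b^K/B)$ in $C^3$. Applying $\Phi$ gains another factor $b$.

(b) We have $|X_V'|\ge c\delta_*$ on this part. So $u_1$, as a function of $u_K$, has $C^3$ norm $O(\delta_*^{-5})=O(b^{-2.55M})$. Along the negative past $u_{K-1},\dots,u_2$ we have $u_{K-1}=Y_{K-2}(u_K,u_1)$. Now apply (6), with $K-2=3M+1$.

(c) If $\xi_w\ge0$, use convexity. Otherwise, Taylor's formula at distance $h_w+\delta_*$ gives $X_w\ge c\delta_*^2-O(\varepsilon^{3/2})$, and $X_w$ increases further out. Then (a) and (8) give $H<0$. ∎

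For a composition $W=f_{N-1}\circ\dots\circ f_0$ with partial compositions $W_j$, we will use the identity
$$\frac{W''}{W'}=\sum_{j<N}\Big(\frac{f_j''}{f_j'}\circ W_j\Big)W_j'\tag{11}$$
and its derivative.

**Lemma 2.** *Start on a regular curve within $O(b^{K-2})$ of $V_\infty$, and let $e_j=u_j-u_Q$. Assume $|e_0|\ge c\delta_*^2$. Let $W_j$ be the map $u_0\mapsto u_j$ along the curve. As long as $|e_j|$ stays below a small constant $c_0$,*
$$e_j/e_0\asymp\lambda_u^j,\qquad W_j'\asymp\lambda_u^j,\qquad|W_j''/W_j'|\le C\lambda_u^j,\qquad|W_j'''/W_j'|\le C\lambda_u^{2j}.$$

*Proof.* By (3), the distance to $V_\infty$ is multiplied by $O(b)$ at each step. Hence
$$e_{j+1}=\lambda_ue_j(1+O(e_j))+O(b^{K-1}).$$
The $|e_j|$ grow geometrically, so the relative errors are summable and $j=O(\ln(1/B))$. The one-step derivatives are $\lambda_u(1+O(B+|e_j|))$, which gives the second estimate. The last two follow from (11). ∎

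### C. Choice of reflectivities

The tips of the inner layers fall back into the core, where they could create stable periodic orbits. We remove the values of $B$ for which they return too close to the fold too soon.

At $\varepsilon=0$, let $\bar u_j$ be the orbit of the point of $V_\infty$ with $\bar u_0=u_Q+\xi_w$. Put $D_j=\prod_{i<j}|f'(\bar u_i)|$.

**Lemma 3.** *Outside a proportion $O(B_0^{1/200})$ of each interval $[B_0,2B_0]$, the following holds for all words of level $m\le M$. There is a time $N_w\le C\ln(1/B)$ with $D_{N_w}\ge B^{-2M}$, such that $|\bar u_j|\ge\beta$ and $D_j\ge1$ for all $j\le N_w$.*

*Proof.* In this proof we replace $\beta$ by the constant $(2B_0)^{0.01}$. A dot denotes $B\,d/dB$.

By (7), (9) and analyticity, $\xi_w=\lambda^{K-1}E_mB^{2m}(1+O(B))$ and $\dot\xi_w/\xi_w=2m+O(B)$. Near $Q$, the numbers $e_j=\bar u_j-u_Q$ satisfy $e_{j+1}=e_j\Lambda(e_j,B)$, with $\Lambda$ analytic and close to $\lambda$. Therefore
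$$\dot e_{j+1}/e_{j+1}=(\dot e_j/e_j)(1+O(e_j))+O(B).$$
So $\dot e_j/e_j\asymp1$ while $e_j\le c_0$. Let $n_1$ be the last time up to which $e_j\le c_0$ throughout $[B_0,2B_0]$. Then $n_1=O(\ln(1/B_0))$, and
$$e_{n_1}\asymp1,\qquad\dot{\bar u}_{n_1}\asymp1,\qquad D_{n_1}\asymp1/\xi_w\ge c/b .$$

Now let $n_1<j\le n_1+N$, where $N=\lceil4M\ln(1/B_0)\rceil$. Suppose $|\bar u_i|\ge\beta$ for $n_1\le i<j$. We have
$$\omega(f(u))^2\ge3.9\,u^2(1-u^2),\qquad\bar u_{i+1}=f(\bar u_i)+O(B).$$
Induction gives $\omega(\bar u_i)\ge\beta$ for $n_1\le i\le j$.

The angles $\arccos\bar u_i$ thus form a pseudo-orbit of $\tilde f$ with errors $O(B/\beta)$. The inverse branches contract, so this pseudo-orbit is within $O(B/\beta)$ of a true backward orbit. Let $I\subset[0,\pi]$ be the cylinder of $\tilde f$ with the same $j-n_1$ signs. Bounded distortion gives
$$\prod_{i=n_1}^{j-1}|f'(\bar u_i)|\asymp\frac{\omega(\bar u_j)}{|I|}\ge c\beta\,1.9^{\,j-n_1}.\tag{12}$$

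The parameter derivative obeys $\dot{\bar u}_{i+1}=\Phi_u\dot{\bar u}_i-bg\,\dot{\bar u}_{i-1}+O(B)$. By induction using (12), we have $|\dot{\bar u}_i|\ge c\beta$, $|\dot{\bar u}_{i-1}|\le C|\dot{\bar u}_i|/\beta$ and
$$\dot{\bar u}_{i+1}=f'(\bar u_i)\,\dot{\bar u}_i\,(1+O(B/\beta^2)).$$
Hence $|\dot{\bar u}_j|\asymp\omega(\bar u_j)/|I|$.

It follows, again by induction, that the surviving values of $B$ with given signs form an interval on which $\bar u_j$ is monotone. The part of this interval where $|\bar u_j|<\beta$ has logarithmic measure at most $C\beta|I|$. The cylinder lengths sum to $\pi$. Summing also over $j$ and $w$, we remove a proportion $O(\beta N)$.

For the remaining $B$, Eq. (12) gives $D_j\ge1$ and $D_{n_1+N}\ge B^{-2M}$. ∎

On the block $[2^{-i},2^{1-i}]$ we impose Lemma 3 for all $M\le M(i)$. If $M(i)\to\infty$ slowly enough, the excluded proportion tends to zero. The remaining values form $\mathcal G$.

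**Lemma 4.** *Let $B\in\mathcal G$, and let $V$ be as in Lemma 1. Restrict it to an interval on one side of $c_w$ where*
$$\delta/2\le|u-c_w|\le2\delta,\qquad|u-c_w|\ge h_w+\delta_* .$$
*There is an $n$ with $K\le n\le C\ln(1/\delta)$ such that the curve makes no exit in $n$ steps, and its images from step $K$ to step $n$ are regular. The map $U:u\mapsto u_n$ satisfies*
$$|U'|\ge c\delta^{-0.6},\qquad|U''/U'|\le C/\delta,\qquad|U'''/U'|\le C/\delta^2 .\tag{13}$$
*If $\delta>B$, all these images lie near $u=\pm1$.*

*Proof.* Here $\delta\ge\delta_*/2$, so $\varepsilon\le C\delta^{1.96}$. Also $|X_V'|\asymp\delta$.

Let $W$ be the map $u_K\mapsto u_{K+N}$, and take $n=K+N$. By the chain rule, it suffices to find $N\le C\ln(1/\delta)$ with
$$|W'|\asymp\delta^{-1.6},\qquad|W''/W'|\le C\delta^{-1.8},\qquad|W'''/W'|\le C\delta^{-3.6}.\tag{14}$$

*Case 1: $\xi_w\le\delta^{1.65}$.* Then $c\delta_*^2\le X_V\le C\delta^{1.65}$. Take the least $N$ with $\lambda_u^N\ge\delta^{-1.6}$. By Lemma 2, the orbit stays within $C\delta^{0.05}$ of $u_Q$, and (14) holds.

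*Case 2: $\xi_w>\delta^{1.65}$.* Since $\xi_w\le Cb$, we have $\delta\le B$ and $\varepsilon\le B$. Setting $\varepsilon=0$ changes $\xi_w$ by $O(\varepsilon)$, which leaves it much larger than $b^M$. So $w$ has level at most $M$, and Lemma 3 applies.

Take the least $N$ with $D_N\ge\delta^{-1.6}$. Then $N\le N_w$, because $\delta^{-1.6}\le CB^{-1.64M}$. Also $D_j\le5\delta^{-1.6}$ for $j\le N$. Put
$$\Delta_j=|u_{K+j}-\bar u_j|+B|u_{K+j-1}-\bar u_{j-1}|.$$
Lemma 1 gives $\Delta_0\le C\delta^{1.96}$, and (3) gives
$$\Delta_{j+1}\le\big(|f'(\bar u_j)|+CB+C\Delta_j\big)\Delta_j+C\varepsilon .$$
We have $|f'(\bar u_j)|\ge c\beta$, $D_j\ge1$ and $N\le C\ln(1/B)$. Induction therefore yields
$$\Delta_j\le2D_j(\Delta_0+Cj\varepsilon)\le\delta^{0.3}\le B^{0.3}.$$

So $|u_{K+j}|\ge\beta/2$, and the curves stay regular and inside $\mathcal D$. The one-step derivatives are $f'(\bar u_j)(1+O(B^{0.29}))$, whence $|W_j'|\asymp D_j$. By (11), the last two quantities in (14) are at most $CND_N/\beta$ and $C(ND_N/\beta)^2$. This proves (14). ∎

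### D. The escape rate

A *piece* is a measure $\rho(u)\,du$ on a regular curve. Here $\rho\ge0$ is $C^2$ on $\mathbb R$ and vanishes off the domain of the curve. The *norm* of the piece is $\|\rho''\|_1$. It bounds $\|\rho\|_\infty$ and $\|\rho'\|_\infty$ up to a constant.

A *family* is a sum or integral of pieces, and its norm is the sum or integral of their norms. A family is *fresh* if its curves lie in $\mathcal D$ and their first $K$ preimages are regular.

Under a monotone map $U$, the new density $\rho_1=(\rho/|U'|)\circ U^{-1}$ satisfies
$$\|\rho_1''\|_1\le\int\frac1{|U'|^2}\Big[|\rho''|+3\Big|\frac{U''}{U'}\Big||\rho'|+\Big(3\Big|\frac{U''}{U'}\Big|^2+\Big|\frac{U'''}{U'}\Big|\Big)\rho\Big]du .\tag{15}$$

We evolve a fresh family by cutting each *free* piece with smooth cutoffs. Each part is assigned a number of steps. It is *waiting* until it has made those steps, and is then free again. Initially all pieces are free.

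Let $\chi_0$ be a bump function at scale $\delta_0$, equal to $1$ on $|u|\le\delta_0/2$ and supported in $|u|<\delta_0$.

*Away from the fold.* For $0.3\le|u|\le1.1$ put $j=1$. For $\delta_0/4\le|u|<0.3$, let $j\ge2$ be the first index with $f^j(u)\ge-0.8$. In the second case $\omega(f^j(u))\ge0.6$, so $|(f^j)'(u)|\ge0.6\cdot1.9^j$.

In both cases $|(f^j)'(u)|>1.1^j$, and the intermediate iterates have modulus above $0.7$. These conditions are open. So on $[-1.1,1.1]$ we can split $1-\chi_0$ into finitely many cutoffs $\chi_i$, each supported on an interval where one time $j_i$ works.

*Near the fold.* Lemma 1 applies to this part of every free curve. Indeed, a curve can be irregular only during the $K-1$ steps after a passage through $|u|\le\delta_0$, and such passages are more than $2K$ steps apart.

Let $\psi_w$ vanish for $|u-c_w|\le h_w+\delta_*$ and equal $1$ for $|u-c_w|\ge h_w+2\delta_*$, with $|\psi_w^{(i)}|\le C\delta_*^{-i}$. We *remove* the measure $(1-\psi_w)\rho\,du$. We split $\chi_0\psi_w$ dyadically in $|u-c_w|$, on each side of $c_w$, and assign the times of Lemma 4.

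The cutoff at scale $\delta$ has $i$-th derivative at most $C\delta^{-1.02i}$. This is because $\psi_w$ varies only where $\delta\le C\sqrt\varepsilon$.

Let $\mathfrak m_n$ be the measure that remains at time $n$, free or waiting, and let $|\mathfrak m_n|$ be its mass. None of it has exited.

**Lemma 5.** *If $\delta_0$ is small and the initial norm is bounded, then the norm of the free family is bounded uniformly in $n$, $B$ and $\varepsilon$.*

*Proof.* A piece that will be free in $j\ge0$ steps is given weight $e^{\alpha j}$ times the norm it will then have. Let $Z_n$ be the total weight at time $n$. Choose $\alpha>0$ so that $e^\alpha\le1.21$, and so that $e^{\alpha n}\le\delta^{-0.06}$ for the time $n$ of Lemma 4.

In one step, the weight of a waiting piece is multiplied by $e^{-\alpha}$. Consider now a free piece $\rho$.

By (13) and (15), its part at scale $\delta$ will have norm at most $C\delta^{1.2-1.04}\|\rho''\|_1$. The parts near the fold therefore have total weight at most $C\delta_0^{0.1}\|\rho''\|_1$. We fix $\delta_0$ so that this is at most $0.05\|\rho''\|_1$.

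By (15), the other parts have total weight at most
$$\frac1{1.21}\sum_i\int\chi_i|\rho''|+C'(\|\rho'\|_1+\|\rho\|_1)\le0.85\|\rho''\|_1+C''\|\rho\|_1 .$$
Here we used the interpolation inequality $\|\rho'\|_1\le\eta\|\rho''\|_1+C_\eta\|\rho\|_1$. Thus
$$Z_{n+1}\le\max(0.9,e^{-\alpha})Z_n+C''|\mathfrak m_0| ,$$
and $Z_n$ is bounded. ∎

**Lemma 6.** *Let $n_0=\lfloor\varepsilon^{-1/4}\rfloor$, and let $\bar{\mathfrak m}_n$ be the average of $\mathfrak m_i$ over $n\le i<n+n_0$. Uniformly in $n$, the $u$-marginal of $\bar{\mathfrak m}_n$ minus $|\mathfrak m_n|\nu$ tends weakly to zero, and*
$$|\mathfrak m_n|-|\mathfrak m_{n+n_0}|=n_0\big(R|\mathfrak m_n|+o(\sqrt\varepsilon)\big).$$
*Consequently $|\mathfrak m_{\lfloor t/R\rfloor}|-|\mathfrak m_0|e^{-t}\to0$.*

*Proof.* Take any sequence of starting times, and pass to a subsequence along which the marginals converge. By Lemma 5, each step removes mass $O(\sqrt\varepsilon)$. The limit is therefore $f$-invariant and supported in $[-1,1]$.

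The limit is also absolutely continuous. Free pieces have bounded total density. So do waiting pieces that come from the $\chi_i$ or from scales $\delta\ge\delta'$, for any fixed $\delta'>0$. Waiting pieces from scales below $\delta'$ have total mass $O(\delta'\ln(1/\delta'))$. Hence the limit is $\bar m\nu$, where $\bar m=\lim|\mathfrak m_n|$.

Near $u=0$ the waiting mass tends to zero, since it comes only from scales $\delta\le B$. Let $\rho_w$ be the total density near $0$ of the free pieces with word $w$, averaged over the window. Up to vanishing mass, it is the image of the measure found $K$ steps earlier near the corresponding preimage of $0$. So $\rho_w$ converges weakly to
$$\bar m\,(\rho_0\circ f_w^{-K})\,|(f_w^{-K})'| ,$$
where $f_w^{-K}$ is the inverse branch given by $w$.

By Lemma 5 the functions $\rho_w$ are uniformly Lipschitz, so the convergence is uniform near $0$. By invariance of $\rho_0$, the limits at $0$ sum to $\bar m\pi_m$ over the words of level $m\le K$. For the all-negative word, the limit is $\bar m\sum_{m>K}\pi_m$.

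The mean mass removed per step is $\sum_w2h_w\rho_w(c_w)+O(\delta_*)$. By (10), this equals $\bar mR+o(\sqrt\varepsilon)$. The last claim follows because $R\asymp\sqrt\varepsilon$ and $n_0R\to0$. ∎

### E. Bursts and inter-event intervals

Outside the core we use the coordinates $(\theta,r)$. Call a family *flat* if its curves are graphs $r(\theta)$ over arcs, with $r\to1$ uniformly in $C^3$. By (2), the map along such curves tends to $\hat f$ in $C^3$. Away from $\theta=0,\pi$, their images are again flat.

**Lemma 7.** *Take a flat family of bounded norm, and let $\eta>0$. After discarding mass at most $\eta$, the family splits into finitely many parts. Each part becomes fresh, with bounded norm, after a bounded number of steps, and makes no exit on the way.*

*Proof.* Consider the compact set of points whose $\hat f$-orbit never enters $(-q,q)$. By admissibility, it avoids the arc where $L(1-\cos(\theta-\pi))<q/2$. So $|\hat f'|=L|\sin\theta|>3/2$ on this set. A proper compact invariant set on which a $C^2$ circle map expands uniformly has measure zero [14].

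Thus almost every orbit enters $(-q,q)$ and never meets $0$, $\pi$ or $\pm q$. Choose finitely many disjoint closed arcs of nearly full total length, each with the following property. For some $j$, its $j$-th image lies in $(-q,q)$, and its images up to time $j+K+1$ avoid $0$, $\pi$ and $\pm q$.

Cut the family with bump functions on these arcs, and iterate $j+K+1$ times. The resulting parts are fresh, and their norms are bounded by (15). No exit occurs, because exits require $\theta=o(1)$. ∎

*Proof of (ii).* By approximation in total variation, we may take the initial density smooth and compactly supported in the open disc. Along the lines $\operatorname{Im}\zeta=\text{const}$, Eq. (2) gives $\theta=a-L\operatorname{Re}\zeta+o(1)$ in $C^3$. So the initial measure is a flat family of bounded norm. By Lemma 7, nearly all of it becomes fresh in bounded time.

Now evolve any fresh family of bounded norm. We show that nearly all the removed mass exits and then becomes fresh again.

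Fix $\eta>0$ and a smooth function $0\le\chi\le1$, supported in $0<|\tau|<1$, with $\int\chi\ge2-\eta$. From each free piece whose word has $h_w\ge\eta\sqrt\varepsilon$, keep the density
$$\Big(\min_{|u-c_w|\le h_w}\rho\Big)\,\chi\Big(\frac{u-c_w}{h_w}\Big).$$
This is part of the removed measure. By Lemma 5, it accounts for all of that measure except mass $O(\eta\sqrt\varepsilon)$ per step. The loss up to time $t/R$ is thus $O(\eta)$.

In the variable $\tau=(u-c_w)/h_w$, Lemma 1(a) gives
$$X_V=|\xi_w|(\tau^2-1)+o(\varepsilon)\quad\text{in }C^3,\qquad|\xi_w|\asymp\varepsilon .$$
By (8), every kept point exits at once.

Apply Lemma 1(b) to each sign of $\tau$. Then apply Lemma 2 for $j$ steps, where $\lambda_u^j\varepsilon$ is of the order of a small constant. The map $\tau\mapsto u_{K+j}$ is bounded in $C^3$, and its derivative is bounded away from zero. Its values lie in a fixed compact interval just to the left of $-1$.

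The image curves are bounded in $C^3$, so they are flat. By (15), the norm of each image is at most $C_\eta$ times its mass. We collect the images from all exit times into one family, and Lemma 7 makes nearly all of it fresh.

Combine this with Lemma 6. For any $t<t'$, a fresh family of mass $m_0$ has a part of mass arbitrarily close to $m_0(e^{-t}-e^{-t'})$ with two properties:

- its first exit occurs between the times $t/R$ and $t'/R$;
- after $O(\ln(1/\varepsilon))$ further steps, with no other exit, it is again a fresh family of bounded norm.

We can now repeat the argument, noting that $R\ln(1/\varepsilon)\to0$. For any bounded open intervals $I_1,\dots,I_l$ in $(0,\infty)$, we obtain
$$\liminf\mathbb P\big(Rt_1\in I_1,\dots,R(t_l-t_{l-1})\in I_l\big)\ge\prod_{i=1}^l\int_{I_i}e^{-t}dt .$$
The right side defines a probability measure, so these lower bounds imply convergence in law. The bound on the burst duration was obtained along the way. ∎

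### F. The threshold

*Proof of (iii).* Consider the empirical distribution of $\theta_n$ over the run. Apart from an event of arbitrarily small probability, the run consists of a bounded number of the stays in $\mathcal D$ followed above, together with $o(1/R)$ other steps.

By Lemma 6, every limit point of the expected empirical distribution is therefore absolutely continuous with respect to $\nu$, viewed on $[-q,q]$. It is also invariant, so it equals $\nu$.

The limit points in law of the empirical distribution itself are random invariant probabilities with mean $\nu$. Since $\nu$ is ergodic, they equal $\nu$ almost surely. So the empirical distribution converges to $\nu$ in probability.

Recall that $y_{n+1}/(AB)=\sin\theta_n+O(B)$. Let $u^\dagger=1/2+O(q^2)$ be the interior fixed point of $f$. The local minima of an $f$-orbit are the points $f(u)$ with $u>u^\dagger$, and ties have $\nu$-measure zero. Thus $\mu/(AB)$ and $\sigma/(AB)$ converge in probability to the mean and standard deviation of $\sin(qf(u))$ under $\nu(\,\cdot\mid u>u^\dagger)$.

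As $q\to0$, this conditional law of $f(u)$ tends to that of $-\cos\varphi$, with $\varphi$ uniform on $(0,2\pi/3)$. The limits of $\mu/(ABq)$ and $\sigma/(ABq)$ therefore tend to
$$-\frac{3\sqrt3}{4\pi}=-0.413\ldots,\qquad\Big(\frac12-\frac{3\sqrt3}{16\pi}-\frac{27}{16\pi^2}\Big)^{1/2}=0.475\ldots$$
For $d\ge2$ and small $q$, it follows that $-d<T/(ABq)<-1.3$ with probability tending to one.

If $n\ge1$ and $z_n\in\mathcal D$, then $u=f(v)+o(1)$. So $|v|\le1+o(1)$, and $y_n/(ABq)\ge-1-o(1)$. Hence $y_n>T$.

Each burst followed in Sec. III E reaches a compact interval just to the left of $u=-1$. From there its $f$-orbit decreases monotonically and passes below $-(d+1)$ in bounded time. The first such iterate has $|u|\le3(d+1)^2$. For small $q$ it therefore satisfies $\sin(qu)/q<-d-\tfrac12$.

So the burst contains a value of $y$ below $T$, and the lowest value in the burst is a local minimum. By (ii), the probability that the run ends during a burst tends to zero. ∎

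## IV. Coupled Ikeda maps

Ref. [2] also studies two identical maps with diffusive or threshold-activated coupling. In both schemes the coupling terms cancel when the two states agree. The theorem therefore applies to a synchronized pair at every coupling strength. By continuity, any prescribed finite number of bursts also occurs for an open set of unsynchronized initial states.

So, in our regime, neither scheme can terminate extreme events for all initial states. This is compatible with the suppression that [2] observed along particular unsynchronized trajectories. We do not determine the rate for those trajectories.

## V. Conclusion

In the strongly dissipative Ikeda map, crisis-induced bursts are extreme events of any prescribed order, and they arrive as a Poisson process. Their rate (4) has no fitted constant. The layer of level $m$ starts to leak at $\varepsilon\approx E_mB^{2m}$ and contributes with weight $\pi_m$. Approaching the crisis closes these layers one at a time, and each closure roughly halves the coefficient of $\sqrt\varepsilon$. This produces the Grebogi–Ott–Yorke correction to the exponent $1/2$, to first order in $1/\ln(1/b)$.

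The theorem is asymptotic in $B$, with the detuning $k$ placed on the crisis, and it concerns runs containing any fixed mean number of bursts. It does not give the limit $\varepsilon\to0$ at fixed $B$, a physical measure for infinite time, or a result at $B=0.9$.
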